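\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath,geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\title{Homological Minors of Arbitrary Manifolds:\\ the van Kampen--Flores Threshold up to an Additive Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A theorem of Avvakumov, Bin and Goaoc states that a compact, $(\lceil d/2\rceil-1)$-connected PL $d$-manifold does not have the $\lceil d/2\rceil$-skeleton of the $N$-simplex as a \emph{homological minor}, once $N$ exceeds a Ramsey-type function of its middle Betti number. We remove the connectivity assumption and locate the threshold:
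\begin{itemize}
\item For odd $d\ge3$, the least forbidden $N$ is $d+2$ in every $d$-manifold. More generally, for each $d$ one complex on $d+3$ vertices is forbidden in all $d$-manifolds. This gives Helly-type theorems that do not depend on the manifold.
\item For $d=2k\ge4$ and every compact connected PL $d$-manifold, the least forbidden $N$ is $\big(\frac{(2k+1)!}{k!}\,r\big)^{1/(k+1)}+O_k(1)$, where $r$ is the rank of the mod $2$ intersection form.
\end{itemize}
The main step is a construction of large homological minors from currents on plane trees.
\end{abstract}

\section{Introduction}

Many generalizations of Helly's theorem use a single property of the ambient space: some simplicial complex does not embed in it, even at the level of chains. Such a complex is a \emph{forbidden homological minor}. Write $\Delta_N^{(k)}$ for the $k$-skeleton of the $N$-dimensional simplex. A homological van Kampen--Flores theorem~\cite{GPPTW} says that $\Delta_{d+2}^{(\lceil d/2\rceil)}$ is forbidden in $\R^d$. Pat\'akov\'a~\cite[Problem~3]{Pat} asked for an analogue for manifolds. Motivated by a fractional Helly conjecture of Kalai and Meshulam, Avvakumov, Bin and Goaoc gave a partial answer.

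\begin{theorem}[{\cite[Theorem~2]{ABG}}]\label{t:ABG}
Given $d\ge3$ and $b$, there is an $N=N(d,b)$ for which $\Delta_N^{(\lceil d/2\rceil)}$ is forbidden in all compact $(\lceil d/2\rceil-1)$-connected PL $d$-manifolds $\M$ with $\beta_{\lceil d/2\rceil}(\M;\Z_2)\le b$.
\end{theorem}

\noindent
Their $N(d,b)$ is a hypergraph Ramsey number. Surgery extends the conclusion to some other manifolds, but not for instance to $\R P^{2k}$~\cite[Appendix~B]{ABG}. In this paper we drop the connectivity assumption, and we determine the best $N(d,b)$ exactly for odd $d$ and up to an additive constant for even $d$.

\subsection{Context and motivation}

We first fix the terminology and recall the closest results. Chains and homology have coefficients in $\Z_2$ unless stated otherwise. A \emph{manifold} is a second countable topological manifold, possibly noncompact and possibly with boundary.

\subsubsection{Homological background: minors and intersection forms}

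A \emph{homological almost-embedding} of a finite complex $K$ in a space $X$ is a chain map from the simplicial chains of $K$ to the singular chains of $X$ that sends every vertex to an odd number of points, and disjoint faces to chains with disjoint supports. If there is one, $K$ is a \emph{homological minor} of $X$~\cite{Wagner,GPPTW}. Otherwise $K$ is \emph{forbidden} in $X$.

For a $d$-manifold $\M$, let $N(\M)$ be the least $N$ such that $\Delta_N^{(\lceil d/2\rceil)}$ is forbidden in $\M$. If $d=2k$, let $r(\M)$ be the rank of the intersection form on $H_k(\M)$. We have $r(\M)\le\beta_k(\M)$, with equality for closed manifolds.

\subsubsection{Combinatorial background: set systems}\label{s:sets}

For a family $\F$ of subsets of $X$, the \emph{homological shatter function} $\phi_\F^{(h)}(t)$ is the supremum of the reduced Betti numbers, in degrees at most $h$, of intersections of at most $t$ members of $\F$. The \emph{fractional Helly number} of $\F$ is at most $s$ if, in finite subfamilies, a positive fraction of intersecting $s$-tuples forces a positive fraction of the sets to share a point.

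Suppose that $K$ is forbidden in $X$, and let $\mu(K)$ be the largest sum of the dimensions of two disjoint faces of $K$. If $\phi_\F^{(\dim K-1)}\le b$, then the Radon and Helly numbers of a finite $\F$ are bounded in terms of $K$ and $b$~\cite{GPPTW,Pat}. Moreover, there is a function $\Psi_K$ tending to infinity such that $\phi_\F^{(\dim K)}\le\Psi_K$ forces the fractional Helly number to be at most $\mu(K)+1$. This is~\cite[Corollary~5]{ABG}, which builds on~\cite{GHP}.

\subsubsection{K\"uhnel's problem}

K\"uhnel~\cite{Kuhnel} conjectured that if $\Delta_N^{(k)}$ embeds in a $(k-1)$-connected $2k$-manifold with $k$th Betti number $r$, then
\begin{equation}\label{eq:kuhnel}
\binom{N-k-1}{k+1}\le\binom{2k+1}{k}\,r .
\end{equation}
For $k=1$ this is Heawood's inequality, which is sharp by the Ringel--Youngs theorem~\cite{Ringel}. For $k\ge2$ it is attained by a few sporadic triangulations, such as the $9$-vertex $\mathbb{C}P^2$. Weaker inequalities for maps were proved in~\cite{GMPPTW,PT,DS}, and Adiprasito~\cite{Adi} proved~\eqref{eq:kuhnel} for tame embeddings. Recently, Adiprasito and Hakavuori~\cite{AH} related the anisotropy theorem of Papadakis and Petrotou~\cite{PP} to the van Kampen obstruction. They deduced bounds for $\Z_2$-embeddings and for maps into $2k$-manifolds. These results concern continuous maps, whereas the applications in Section~\ref{s:sets} need chain maps.

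\subsection{Statement of the results}

For $d\ge1$ and $k=\lceil d/2\rceil$, put
\[K_d=\{\sigma\subseteq[d+3] : |\sigma\cap[2k+1]|\le k\}.\]
This is a cone of dimension $\lfloor d/2\rfloor+1$ with $\mu(K_d)=d$. It is one of the self-dual complexes studied by Schild~\cite{Schild}.

\begin{theorem}\label{t:universal}
The complex $K_d$ is forbidden in every $d$-manifold. Consequently, $N(\M)=d+2$ for every manifold $\M$ of odd dimension $d\ge3$.
\end{theorem}

In even dimensions, K\"uhnel's inequality extends to chain maps.

\begin{theorem}\label{t:upper}
Let $k\ge1$ and $N\ge2k+2$. If $\Delta_N^{(k)}$ is a homological minor of a $2k$-manifold $\M$, then~\eqref{eq:kuhnel} holds with $r=r(\M)$.
\end{theorem}

\noindent
The new part of Theorem~\ref{t:upper} is the passage to chain maps. The algebraic half of its proof uses the method of~\cite{PP,AH}. Our main result is that the bound is attained, up to a bounded number of vertices, in \emph{every} compact connected PL manifold.

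\begin{theorem}\label{t:main}
For every $k\ge2$ there is a constant $c_k$ such that every compact connected PL $2k$-manifold $\M$ satisfies
\[\left|\,N(\M)-\Big(\frac{(2k+1)!}{k!}\,r(\M)\Big)^{1/(k+1)}\right|\le c_k .\]
\end{theorem}

The connected sum of $\lfloor b/2\rfloor$ copies of $\mathbb S^k\times\mathbb S^k$ is $(k-1)$-connected. Hence the best value in Theorem~\ref{t:ABG}, with or without the connectivity assumption, is
\[N(2k-1,b)=2k+1,\qquad N(2k,b)=\Big(\frac{(2k+1)!}{k!}\,b\Big)^{1/(k+1)}+O_k(1).\]
We do not determine the bounded term. Note also that our construction yields homological almost-embeddings, and we do not claim embeddings.

Applying the results of Section~\ref{s:sets} to $K_d$, and to the complexes forbidden by Theorem~\ref{t:upper}, gives the following.

\begin{corollary}
For every $d$ there is a function $\Psi_d$ tending to infinity such that the following holds for all set systems $\F$ on all $d$-manifolds, with $h=\lfloor d/2\rfloor+1$. If $\F$ is finite and $\phi_\F^{(h-1)}\le b$, its Radon and Helly numbers are bounded in terms of $d$ and $b$. If $\phi_\F^{(h)}\le\Psi_d$, its fractional Helly number is at most $d+1$. On a compact manifold $\M$ of even dimension one can take $h=d/2$, if the bounds and $\Psi_d$ may also depend on $r(\M)$.
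\end{corollary}

\section{Forbidden homological minors}

In this section we prove Theorems~\ref{t:universal} and~\ref{t:upper}. The complex $K$ is always connected, with vertex set $[n]$. By adding a collar we may assume that the $d$-manifold $\M$ has no boundary. We may also assume that $\M$ is connected: a homological almost-embedding splits over the components of $\M$, and one of its summands sends every vertex to an odd number of points.

\subsection{An obstruction for chain maps}

Let $C_*$ be the singular chain complex of $\M$ and fix $o\in\M$. We write $\varepsilon$ for augmentations and $t$ for the exchange of two factors.

\begin{lemma}\label{l:thom}
There are linear forms $u_i$ on $(C_*\otimes C_*)_{d-i}$, for $0\le i\le d$, such that:
\begin{description}
\item[(a)] $u_i(x\otimes y)=0$ if $x$ and $y$ have disjoint supports;
\item[(b)] $u_{i+1}\partial=u_i(1+t)$ for $-1\le i\le d$, where $u_{-1}=u_{d+1}=0$;
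\item[(c)] $u_0(x\otimes y)$ is the intersection number of $x$ and $y$ if each avoids the boundary of the other;
\item[(d)] $u_d(o\otimes o)=1$.
\end{description}
\end{lemma}
\begin{proof}
Consider the cochains of $\M\times\M$ relative to the complement of the diagonal. By the Thom isomorphism~\cite[Chapter~VIII]{Dold}, their cohomology vanishes below degree $d$ and is $\Z_2$ in degree $d$. Let $u_0$ represent the generator, which is the class that defines intersection numbers. Then $u_0(1+t)$ is the coboundary of some $u_1$. Next, $u_1(1+t)$ is a cocycle of degree $d-1$, so it is the coboundary of some $u_2$, and so on. Pull these cochains back by the shuffle map $C_*\otimes C_*\to C_*(\M\times\M)$, which commutes with $t$. This gives (a), (b) and (c).

In a chart centered at $o$, identify $\R^d$ with $\{(x,-x)\}$. Let $O_j\subset\R^j\subseteq\R^d$ be the cross-polytope, triangulated as a cone from the origin with vertices ordered by coordinate index, and let $O_j^+$ be its half $x_j\ge0$. For $j\ge1$ we have $O_j=(1+t)O_j^+$, and $\partial O_j^++O_{j-1}$ avoids the diagonal. So $u_{d-j}(O_j)=u_{d-j+1}(O_{j-1})$, and $u_d(O_0)=u_0(O_d)=1$.
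\end{proof}

A chain of $C_*(K)\otimes C_*(K)$ is \emph{deleted} if it involves only terms $\sigma\otimes\tau$ with $\sigma\cap\tau=\emptyset$. Let $z$ be a deleted $d$-cycle with $tz=z$. Its \emph{van Kampen number} $\nu(z)$ is the sum of its coefficients over the pairs $(\sigma,\tau)$ whose vertices alternate in $[n]$, starting with $\sigma$. On deleted chains the kernel of $1+t$ equals its image. So we can choose, one after another, deleted chains $z_i$ of degree $d-i$ with
\[z=(1+t)z_0,\qquad \partial z_i=(1+t)z_{i+1}\quad(0\le i<d).\]
For a chain map $f:C_*(K)\to C_*$, put $U(f)=\sum_iu_i((f\otimes f)z_i)$.

Let $W$ be the standard free resolution for the group $\{1,t\}$, with generators $e_i$ and $\partial e_i=(1+t)e_{i-1}$. Then $\sum e_i\otimes z_i$ is a cycle of $W\otimes_{\{1,t\}}C_*(K)^{\otimes2}$, and by (b) the $u_i$ form a cocycle on $W\otimes_{\{1,t\}}C_*^{\otimes2}$. Chain homotopic maps induce chain homotopic maps of these complexes~\cite[Lemma~1.1]{May}. Since we work over a field, $U(f)$ therefore depends only on the map that $f$ induces in homology.

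Let $f_o$ send all vertices to $o$ and all other faces to $0$. By (d), $U(f_o)=\varepsilon(z_d)$ in every $\M$. In $\R^d$, the map $f_o$ is chain homotopic to the linear map that puts the vertices in order on the moment curve. Under that map, disjoint faces with at most $d+1$ vertices in total do not meet. Disjoint faces with $d+2$ vertices in total cross once if they alternate, and do not meet otherwise. Hence $\varepsilon(z_d)=\nu(z)$. In particular, taking $z_1=\dots=z_d=0$,
\begin{equation}\label{eq:transfer}
\nu((1+t)y)=0\quad\text{for every deleted $d$-cycle }y.
\end{equation}

The next lemma adapts to chain maps a theorem of Volovikov~\cite{Vol} and the obstruction of Pat\'ak and Tancer~\cite{PT}.

\begin{lemma}\label{l:obstruction}
Let $f$ be a homological almost-embedding of $K$ in $\M$.
\begin{description}
\item[(i)] If $K$ is acyclic, then $\nu(z)=0$ for all $z$ as above.
\item[(ii)] If $d=2k$ and $K=\Delta_N^{(k)}$, there is a symmetric bilinear form $\Gamma$ on $C_k(K)$, of rank at most $r(\M)$, such that $\Gamma(z_0)=\nu(z)$ for all $z$ and $z_0$ as above.
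\end{description}
\end{lemma}
\begin{proof}
By (a) we have $U(f)=0$. In case (i), $f$ and $f_o$ agree in homology, so $\nu(z)=U(f_o)=0$.

In case (ii), choose a linear projection of $C_k(K)$ onto the $k$-cycles and let $h$ be its composition with $f$, extended by zero in the other degrees. The chain maps $f$ and $f_o+h$ agree in homology. Therefore
\[0=u_0((h\otimes h)z_0)+u_k(hx\otimes o+o\otimes hx')+\nu(z),\]
where $x=(1\otimes\varepsilon)z_k$ and $x'=(\varepsilon\otimes1)z_k$. We have $x+x'=\partial(1\otimes\varepsilon)z_{k-1}=0$, because $C_{k+1}(K)=0$. The middle term thus equals $u_{k+1}\partial(hx\otimes o)=0$. Take for $\Gamma(\sigma,\tau)$ the intersection number of the cycles $h\sigma$ and $h\tau$.
\end{proof}

\subsection{A minor forbidden in every manifold}

\begin{proof}[Proof of Theorem~\ref{t:universal}]
Of two complementary subsets of $[d+3]$, exactly one belongs to $K_d$. Let $z$ be the sum of all $\sigma\otimes\tau$ with $\sigma,\tau$ disjoint nonempty faces and $|\sigma|+|\tau|=d+2$. If two disjoint faces $\sigma,\tau$ miss exactly two vertices $u,v$, then exactly two of $\sigma\cup u$, $\tau\cup v$, $\sigma\cup v$, $\tau\cup u$ are faces. So $z$ is a cycle.

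Every term of $z$ omits one vertex, which must lie in $[2k+1]$. For each of these $2k+1$ vertices, the alternating partition of the remaining ones consists of two faces. So $\nu(z)=1$. As $K_d$ is a cone, it is forbidden by Lemma~\ref{l:obstruction}(i).

For odd $d$ we have $K_d\subseteq\Delta_{d+2}^{(k)}$. If also $d\ge3$, then $\Delta_{d+1}^{(k)}$ is a proper subcomplex of a $d$-sphere, so it embeds in every $d$-manifold.
\end{proof}

\subsection{K\"uhnel's inequality for homological minors}

The cycles $x_I(\omega)$ below are the stress cycles of~\cite{AH}, and the use of derivations goes back to~\cite{PP}.

\begin{proof}[Proof of Theorem~\ref{t:upper}]
Put $s=k+1$ and $n=N+1$. Let $F$ be the field of rational functions over $\Z_2$ in variables $p_{vi}$, with $v\in[n]$ and $i\in[2s]$, and put $p_v=(p_{vi})_i$. Equation~\eqref{eq:transfer} and Lemma~\ref{l:obstruction}(ii) extend linearly to coefficients in $F$.

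Let $\mathcal S$ be the span of the tensors $a^{\otimes s}$, where $a\in F^n$ satisfies $\sum a_vp_v=0$. As $F$ is infinite, $\mathcal S$ is dual to the space of forms of degree $s$ in $n-2s$ variables. So $\dim\mathcal S=\binom{N-k-1}{k+1}$. We view $\omega\in\mathcal S$ as a symmetric function on $[n]^s$, and write $\omega_\sigma$ for its value at the vertices of a $k$-face $\sigma$. For an $s$-subset $I$ of $[2s]$, with complement $\bar I$, put
\[x_I(\omega)=\sum_\sigma\omega_\sigma\det(p_{vi})_{v\in\sigma,i\in I}\;\sigma .\]
This is a cycle, since $x_I(a^{\otimes s})$ is the exterior product of the reduced $0$-cycles $\sum_va_vp_{vi}\,v$ for $i\in I$. By Laplace expansion,
\[y(\omega,\omega'):=\sum_Ix_I(\omega)\otimes x_{\bar I}(\omega')=\sum_{\sigma,\tau}\omega_\sigma\omega'_\tau\det(p_\sigma,p_\tau)\,\sigma\otimes\tau,\]
so this cycle is deleted. Put $Q(\omega)=\nu(y(\omega,\omega))$. By~\eqref{eq:transfer}, $Q$ is additive.

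\medskip
We claim that $Q(\omega)=0$ only if $\omega=0$. The number $Q(a^{\otimes s})$ is the sum of all maximal minors of the matrix with rows $a_vp_v$. By Okada's formula~\cite{Okada}, this sum is the Pfaffian of the alternating matrix with off-diagonal entries
\[\sum_{u<v}a_ua_v(p_{ui}p_{vj}-p_{uj}p_{vi})=\sum_va_v^2p_{vi}p_{vj}.\]
By additivity, for every $\omega\in\mathcal S$,
\[Q(\omega)=\sum_{\{i_1j_1,\dots,i_sj_s\}}\ \sum_{v_1,\dots,v_s}\omega(v_1,\dots,v_s)^2\prod_{l=1}^sp_{v_li_l}\,p_{v_lj_l},\]
where the first sum is over the perfect matchings of $[2s]$. For a face $\sigma=\{w_1,\dots,w_s\}$, differentiate with respect to all the variables $p_{w_l,2l-1}$ and $p_{w_l,2l}$. Derivations kill squares, so the result is $\omega_\sigma^2$. Thus if $Q(\omega)=0$, then $\omega$ vanishes on tuples with distinct entries.

For the other tuples we use downward induction on the number of distinct entries. Remove one copy of a repeated entry to get a tuple $\mathbf v$. In the relation $\sum_v\omega(\mathbf v,v)p_v=0$, the terms with $v\notin\mathbf v$ vanish by induction, and the remaining $p_v$ are linearly independent. This proves the claim.

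\medskip
Now let $y_0=\sum_{I\ni1}x_I(\omega)\otimes x_{\bar I}(\omega)$. Then $(1+t)y_0=y(\omega,\omega)$, so the coefficients of $y_0$ are symmetric on pairs of intersecting faces. The coefficient of $\sigma\otimes\sigma$ is $\omega_\sigma^2$ times the determinant formed by two copies of $p_\sigma$, the second with its first column set to zero. That matrix has rank at most $s+1<2s$, so this coefficient vanishes. Hence only the deleted part of $y_0$ contributes to $\Gamma(y_0)$, and
\[Q(\omega)=\sum_{I\ni1}\Gamma(x_I(\omega),x_{\bar I}(\omega)).\]
By the claim, the linear map $\omega\mapsto(\Gamma(x_I(\omega),\cdot))_{I\ni1}$ is injective. So $\dim\mathcal S\le\binom{2k+1}{k}r(\M)$.
\end{proof}

\section{Constructing homological minors}

In this section we prove Theorem~\ref{t:main}. All implied constants depend only on $k$. As for maps~\cite{PT,Sko}, the problem reduces to completing a partial matrix with low rank. A \emph{crossing form} on $[n]$ is an alternating bilinear form $\Gamma$ on $C_k(\Delta_{n-1})$ such that, for disjoint $k$-faces, $\Gamma(\sigma,\tau)=1$ exactly when their vertices alternate.

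\begin{proposition}\label{p:form}
There is a crossing form on $[n]$ of rank at most $\binom n{k+1}\big/\binom{2k+1}k+O(n^k)$.
\end{proposition}

We first describe crossing forms by local data that can be glued (Section~\ref{s:towers}). We then construct such data on an infinite periodic complex (Sections~\ref{s:trees} and~\ref{s:block}). Finally, we tile $\Delta_{n-1}^{(k)}$ by boundedly many pieces of that complex (Section~\ref{s:tiling}).

\subsection{Towers of local forms}\label{s:towers}

For a $k$-chain $x$ and a set $\rho$ of vertices, put $x/\rho=\sum_{\sigma\supseteq\rho}x_\sigma\,(\sigma\setminus\rho)$. Let $Z$ be a vector space of $k$-cycles of a simplicial complex, which may be infinite. A bilinear form $B$ on $Z$ is \emph{local at} $\rho$ if $B(x,y)$ depends only on $x/\rho$ and $y/\rho$. A \emph{tower} on $Z$ is a family of forms $B_\rho$, local at $\rho$, for $1\le|\rho|\le k+1$, such that $B_\sigma(x,y)=x_\sigma y_\sigma$ when $|\sigma|=k+1$, and
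\begin{equation}\label{eq:tower}
B_\rho+B_\rho^\top=\sum_{v\notin\rho}B_{\rho\cup v}\qquad(1\le|\rho|\le k).
\end{equation}
The \emph{rank} of the tower is the rank of $\sum_vB_v$. By locality, these sums are finite on each pair of cycles.

\begin{lemma}\label{l:tower}
If a space $Z$ of $k$-cycles of $\Delta_{n-1}$ carries a tower of rank $r$, there is a crossing form on $[n]$ of rank at most $r+2\big(\binom n{k+1}-\dim Z\big)+O(n^k)$.
\end{lemma}
\begin{proof}
We begin with a reference tower. Let $M$ be the $n\times n$ matrix with $M_{uv}=1$ exactly when $u<v$. For subsets of equal size, let $J(\sigma,\tau)$ be the corresponding minor of $M$. For disjoint sets, it equals $1$ exactly when they alternate, starting with $\sigma$. Put $J_\rho(x,y)=J(x/\rho,y/\rho)$. Reduced cycles form the exterior algebra of the hyperplane of vectors with coordinate sum zero, and on this hyperplane the forms $M^\top$ and $M+\mathrm{Id}$ agree. Expanding the minors of $M+\mathrm{Id}$ gives $J_\rho^\top=\sum_{\rho'\supseteq\rho}J_{\rho'}$ on cycles.

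Call $v\notin\rho$ \emph{odd} or \emph{even} according to the number of smaller elements of $\rho$. Let $B^0_\rho$ be the sum of the $J_{\rho'}$ over all $\rho'\supseteq\rho$ such that $\rho'\setminus\rho$ has only odd elements. Fix $\rho''\supsetneq\rho$.
\begin{itemize}
\item The coefficient of $J_{\rho''}$ in $B^0_\rho+(B^0_\rho)^\top$ counts the proper subsets of $\rho''\setminus\rho$ that have only odd elements.
\item Its coefficient in $\sum_vB^0_{\rho\cup v}$ counts the $v\in\rho''\setminus\rho$ such that the earlier elements of $\rho''\setminus\rho$ are odd and the later ones are even.
\end{itemize}
Both counts are odd exactly when all elements of $\rho''\setminus\rho$ have the same parity. So $(B^0_\rho)$ is a tower, and the case $\rho=\emptyset$ gives $\sum_vB^0_v=J+J^\top$.

\medskip
The forms $E_\rho=B_\rho+B^0_\rho$ are local, satisfy~\eqref{eq:tower}, and vanish for $|\rho|=k+1$. We process $j=k,\dots,1$ in turn, assuming that $E_\rho=0$ for $|\rho|>j$. For $|\rho|=j$, the form $E_\rho$ is symmetric, so $x\mapsto E_\rho(x,x)$ is linear. Restrict to the common kernel of these $\binom nj$ linear forms. Now $E_\rho$ is an alternating form in $x/\rho$ and $y/\rho$, so $E_\rho=A_\rho+A_\rho^\top$ with $A_\rho$ local at $\rho$. If $j\ge2$, replace each such $E_\rho$ by $0$ and add $A_\rho$ to $E_{\rho\setminus v}$ for all $v\in\rho$. This preserves locality, the relations~\eqref{eq:tower} and the sum $\sum_vE_v$.

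After step $j=1$ we have a subspace $Z'\subseteq Z$, of codimension $O(n^k)$, on which
\[\sum_vB_v=J+J^\top+\sum_v(A_v+A_v^\top).\]
Extend each $A_v$ to all $k$-chains, keeping it local at $v$. The right-hand side becomes a crossing form. Restricting a form to a subspace of codimension $c$ lowers its rank by at most $2c$, which gives the bound.
\end{proof}

\subsection{A periodic complex of trees}\label{s:trees}

Put $m=k+2$. A \emph{tree} will mean a plane tree (each node has a cyclic order of its edges) in which $m$ distinct nodes carry the marks $1,\dots,m$, and all unmarked nodes have degree at least $3$. These trees index the ribbon graph cells of a moduli space of punctured spheres~\cite{Harer}. We decorate them with currents, in the spirit of the current graphs of Gustin, Ringel and Youngs~\cite{Ringel}. We need no result from either theory.

A tree with $j$ unmarked nodes has $k+1+j$ edges, and $0\le j\le k$. The number $a_j$ of such trees satisfies
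\begin{equation}\label{eq:count}
a_0=k!\binom{2k+1}k,\qquad\sum_j(-1)^ja_j=k!.
\end{equation}
Indeed, give weight $u$ to each unmarked node. The exponential generating function of planted trees satisfies $R=(x+uR^2)/(1-R)$. Rooting at the mark $m$ gives $\sum a_ju^j=(k+1)!\,[x^{k+1}]\log\frac1{1-R}$. For $u=-1$ we get $R=x$, and for $u=0$ we use Lagrange inversion.

\medskip
Choose an antisymmetric integer matrix $(w_{ij})_{i,j\in[m]}$ with zero row sums such that
\begin{equation}\label{eq:generic}
\text{every $P\subsetneq[m]$ with $|P|\ge2$ contains an $l$ with }\sum_{j\in P}w_{lj}\ne0.
\end{equation}
A generic choice works: for one $P$, use a unit circulation around a triangle with exactly two vertices in $P$. Let $\mathbf e_1,\dots,\mathbf e_m$ be the images of the standard basis in $\mathbb V=\Z_3^m/\langle(1,\dots,1)\rangle$. Put
\[\A=\Z\oplus\textstyle\bigwedge^2\mathbb V,\qquad\A_l=\Z\oplus(\mathbf e_l\wedge\mathbb V),\qquad\displaystyle\epsilon(S,S')=\sum_{i\in S,\,j\in S'}(w_{ij},\mathbf e_i\wedge\mathbf e_j).\]
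The function $\epsilon$ is antisymmetric, and $\epsilon(S,S)=\epsilon(S,[m])=0$.

For an oriented edge $e$ of a tree, its \emph{split} $S_e$ is the set of marks on the side of its tail. Let $x$ be an $\A$-valued function on oriented edges that changes sign under reversal. At a node with incoming edges $e_1,\dots,e_h$ in cyclic order, its \emph{excess} is
\[\sum_ix(e_i)-\sum_{i<j}\epsilon(S_{e_i},S_{e_j}).\]
We call $x$ a \emph{current} if the excess is $0$ at every unmarked node, and lies in $\A_l$ at the mark $l$. These conditions do not depend on the choice of $e_1$. When an edge with an unmarked end is contracted, the excesses at its ends add up (list that edge last at its other end). So such a contraction induces a bijection on currents.

Every tree has a current, because the $\A_l$ generate $\A$. The group $\widehat G=\{g\in\prod_l\A_l:\sum g_l=0\}$ acts simply transitively on its currents, by adding $g(S_e)=\sum_{l\in S_e}g_l$ to $x(e)$. Let $G=\widehat G\cap\Z^m$, and let $\iota$ be its finite index in $\widehat G$. We identify $G$ with $\Z^{k+1}$ through $(g_1,\dots,g_{k+1})$.

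\medskip
Given a tree with a current, orient its edges towards the mark $m$ and form the set of pairs $(S_e,x(e))$. We call this set a \emph{regular face}. Let $Y$ be the simplicial complex of all subsets of regular faces. Its other nonempty faces are called \emph{singular}.

\begin{lemma}\label{l:Y}
A regular face determines its tree and its current. A face of $Y$ is regular if and only if its splits separate every two marks. All facets of $Y$ have dimension $2k$, every regular face lies in finitely many facets, and every regular $(2k-1)$-face lies in exactly two.
\end{lemma}
\begin{proof}
All nodes of degree at most $2$ are marked, so the splits are distinct and determine the underlying marked tree. It remains to recover the cyclic order of any three edges at a node. Pick marks $a,b,c$ behind them. Map $\mathbb V$ to $\Z_3^2$ by sending $\mathbf e_a,\mathbf e_b,\mathbf e_c$ to $(1,0),(0,1),(-1,-1)$ and the other $\mathbf e_i$ to $0$. This induces a map $\A\to\bigwedge^2\Z_3^2=\Z_3$, zero on $\Z$, that kills the excess at the node. So it sends $\sum_ix(e_i)$ to $1$ or $-1$, according to the cyclic order of the three edges.

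A set of edges that separates all marks is the edge set of the tree obtained by contracting the other edges. Every tree is a contraction of a trivalent tree whose marks are its leaves. A tree with $2k$ edges has either one unmarked node of degree $4$ or one marked node of degree $2$, and in both cases it has exactly two expansions. Currents extend uniquely to expansions.
\end{proof}

The group $G$ acts on $Y$. It acts freely on regular faces, with $\iota a_j$ orbits in dimension $k+j$. Write the vertices of $Y$ as $(v,y)$, where $y\in\Z$ is the integer part of the current, and $v$ records its finite part and the split $S_v$. Forgetting $y$ maps the regular $k$-faces onto the edges of a finite $(k+1)$-uniform hypergraph $T$. On a tree without unmarked nodes, the integer parts of a current are arbitrary. Hence, for every $e\in T$, the map $g\mapsto(g(S_v))_{v\in e}$ is an isomorphism from $G$ to $\Z^e$, and the regular $k$-faces are exactly the sets
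\[e_g=\{(v,g(S_v)):v\in e\}\qquad(e\in T,\ g\in G).\]
In particular $T$ has $|T|=\iota a_0$ edges.

\subsection{A tower on the periodic complex}\label{s:block}

The group ring $\Lambda=\Z_2[G]$ is an integral domain. Let $\mathcal U$ be the union of the open regular simplices of $Y$, and $\mathcal U_\rho$ the union of those that contain $\rho$. These spaces are locally compact. Their compactly supported cohomology $H^*_c$ is computed by finitely supported cochains on their simplices.

\begin{lemma}\label{l:slide}
For every singular face $\rho$, some nonzero element of $G$ fixes $\rho$ and acts trivially on $H^*_c(\mathcal U_\rho)$.
\end{lemma}
\begin{proof}
A point of $\mathcal U$ is a tree with a current and with positive edge lengths of sum $1$. Forgetting the current is a covering map with group $\widehat G$. Along any path in $\mathcal U$, an edge that persists keeps its current.

Let $P$ be a maximal set of marks not separated by $\rho$, with $|P|\ge2$. As $\rho$ is nonempty, $P\neq[m]$. For a point of $\mathcal U_\rho$, call the subtree spanned by $P$ the \emph{core}. It has positive length, and contains no other mark and no edge of $\rho$. The rest of the tree consists of branches attached at points of the contour of the core, which is a circle. Slide all branches along this circle by the same fraction $s$ of its length, creating and erasing unmarked nodes as needed. Branches attached at the same point keep their order. This is compatible with letting edge lengths tend to zero within $\mathcal U_\rho$, so it defines a continuous flow of period $1$ on trees without currents. Edges outside the core persist, so the flow lifts to $\mathcal U_\rho$.

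We compute the lift at time $1$. The excess at a mark outside $P$ does not change. For $l\in P$, move the mark $l$ to the end of an auxiliary edge inserted in a fixed corner of the core. The current of this edge records the excess at $l$. It changes only when a branch passes the auxiliary edge. If that branch has mark set $S$, two consecutive edges are exchanged in the formula for the excess, and the change is $\pm2\epsilon(l,S)$. The sign depends only on the direction of the flow. In one period every branch passes once, so the total change is $\pm2\epsilon(l,[m]\setminus P)=\mp2\epsilon(l,P)$.

The lift at time $3$ is therefore, up to sign, the element $g\in G$ with $g_l=6\sum_{j\in P}w_{lj}$ for $l\in P$ and $g_l=0$ otherwise. It is nonzero by~\eqref{eq:generic}, it fixes $\rho$, and the flow is a proper homotopy from it to the identity of $\mathcal U_\rho$.
\end{proof}

\begin{lemma}\label{l:rank}
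The $\Lambda$-module $H^k_c(\mathcal U)$ has rank $|T|/\binom{2k+1}k$.
\end{lemma}
\begin{proof}
For nonempty $L\subseteq[m]$, let $\mathcal U^L$ be the open set where all marks of $L$ are leaves. The sets $\mathcal U^{\{l\}}$ cover $\mathcal U$. By the Mayer--Vietoris spectral sequence, $H^j_c(\mathcal U)$ is filtered by subquotients of sums of the modules $H_c^{j+|L|-1}(\mathcal U^L)$. If $|L|\le k$, then $\mathcal U^L$ is a disjoint union of sets $\mathcal U_\rho$ with $\rho$ singular, so these modules are torsion by Lemma~\ref{l:slide}. If $|L|>k$ and $j>k$, they vanish because the degree exceeds $2k$. So $H^j_c(\mathcal U)$ has rank $0$ for $j>k$. There are no regular faces of dimension below $k$. The rank in degree $k$ is thus $\iota\sum(-1)^ja_j$, and we conclude by~\eqref{eq:count}.
\end{proof}

For $\Omega\subseteq\Z^{k+1}$, let $\partial\Omega$ be the set of points of $\Omega$ that have a lattice neighbor outside $\Omega$.

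\begin{proposition}\label{p:block}
For every finite $\Omega\subset G$ there is a space of $k$-cycles supported on the faces $e_g$ with $e\in T$ and $g\in\Omega$, of dimension at least $|T||\Omega|-O(|\partial\Omega|)$, that carries a tower of rank at most $|T||\Omega|/\binom{2k+1}k$.
\end{proposition}
\begin{proof}
We construct local Poincar\'e duals of cycles and take their cup-$i$ products.

\medskip\noindent\emph{Dual cocycles.}
The simplices of the barycentric subdivision of $Y$ are flags of nonempty faces. Call a flag regular if its largest face is regular. Let $\mathcal C$ be the complex of finitely supported cochains on regular flags. It computes $H_c^*(\mathcal U)$. Write $\mathcal C=\bigoplus_\rho\mathcal C(\rho)$ according to the smallest face of a flag. The coboundary maps $\mathcal C(\rho)$ into the sum of the $\mathcal C(\rho')$ with $\rho'\subseteq\rho$.

For singular $\rho$, the component of the coboundary that preserves $\rho$ makes $\mathcal C(\rho)$ the cochain complex of the regular part of the link of $\rho$, shifted by one. The product of that regular part with $\R^{|\rho|}$ is $\mathcal U_\rho$. So $\mathcal C(\rho)$ computes $H_c^*(\mathcal U_\rho)$, up to a shift.

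Let $G_\rho$ be the stabilizer of $\rho$. Then $\mathcal C(\rho)$ is a free $\Z_2[G_\rho]$-module. Let $\widehat{\mathcal C}(\rho)$ be its tensor product with the fraction field of $\Z_2[G_\rho]$. For singular $\rho$ it is acyclic, by Lemma~\ref{l:slide}. Since $G_\rho\subseteq G_{\rho'}$ when $\rho'\subseteq\rho$, the coboundary extends to $\widehat{\mathcal C}=\bigoplus\widehat{\mathcal C}(\rho)$. This is a complex of $\Lambda$-modules that contains $\mathcal C$, and the quotient is torsion.

Let $\sigma$ be a regular $k$-face. Its proper faces are singular, so the subcomplex $\bigoplus_{\rho\subsetneq\sigma}\widehat{\mathcal C}(\rho)$ is acyclic. Pick a saturated flag from $\sigma$ to a facet. Its indicator is a $k$-cochain whose coboundary lies in this subcomplex. We can therefore add to it an element of the subcomplex to get a cocycle $\alpha(\sigma)$. Making these choices equivariantly gives a $\Lambda$-linear map $\alpha$ on the chains of regular $k$-faces.

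Every $(k-1)$-face has a nontrivial stabilizer. So there is a nonzero $\theta\in\Lambda$ such that $\theta\,\partial\sigma=0$ and $\theta\alpha(\sigma)\in\mathcal C$ for all regular $k$-faces $\sigma$. The chains $\theta\sigma$ span a free $\Lambda$-module $Z$ of cycles, of rank $|T|$, and $\alpha(Z)\subseteq\mathcal C$.

\medskip\noindent\emph{The tower.}
We use Steenrod's products $\smile_i$ on the barycentric subdivision~\cite{Steenrod}. For $k$-cocycles they satisfy $\delta(\alpha\smile_i\alpha')=\alpha\smile_{i-1}\alpha'+\alpha'\smile_{i-1}\alpha$, and $\smile_k$ is the pointwise product. The value of a product on a simplex depends only on the restrictions of the factors to that simplex, so products of elements of $\mathcal C$ lie in $\mathcal C$.

Let $D_\rho$ be the formal sum of all saturated flags from $\rho$ to a facet. It may be infinite, but it pairs with $\mathcal C$. For $x,y\in Z$ put
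\[B_\rho(x,y)=\langle\alpha(x)\smile_{|\rho|-1}\alpha(y),\,D_\rho\rangle .\]
This form is local at $\rho$, because $\alpha(\sigma)$ vanishes on flags whose smallest face is not contained in $\sigma$. By construction $B_\sigma(x,y)=x_\sigma y_\sigma$ for $|\sigma|=k+1$. By Lemma~\ref{l:Y}, the chains $\partial D_\rho$ and $\sum_vD_{\rho\cup v}$ agree on regular flags, and this gives~\eqref{eq:tower}. For the same reason $\partial\sum_vD_v$ vanishes on regular flags. Hence $\sum_vB_v(x,\cdot)=0$ whenever $\alpha(x)$ is a coboundary in $\mathcal C$.

\medskip\noindent\emph{Restriction to $\Omega$.}
By Lemma~\ref{l:rank}, we can fix $\Lambda$-independent elements $x_1,\dots,x_{|T|}$ of $Z$ such that at most $|T|/\binom{2k+1}k$ of the $\alpha(x_i)$ are not coboundaries in $\mathcal C$. All their translates are linearly independent over $\Z_2$. For all but $O(|\partial\Omega|)$ elements $g\in\Omega$, the translates of $x_1,\dots,x_{|T|}$ by $g$ are supported on faces $e_{g'}$ with $g'\in\Omega$. Restrict the tower to the span of these translates.
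\end{proof}

\subsection{Tiling the complete complex}\label{s:tiling}

\begin{proposition}\label{p:tiling}
There is an integer $n_0=n_0(k)$ such that for every $p\ge1$ there exist $O(1)$ finite sets $\Omega_j\subset G$ with $|\partial\Omega_j|=O(p^k)$, and maps $\varphi_j$ from the vertices of $Y$ to $[n_0p]$, with the following property. The sets $\varphi_j(e_g)$, over all $j$, $e\in T$ and $g\in\Omega_j$, are distinct $(k+1)$-subsets of $[n_0p]$, and they miss only $O(p^k)$ such subsets.
\end{proposition}

We first cover every face the same number of times. We then separate the layers of this covering by the block spreading method of Wilson and Blanchard~\cite{Wilson,Blanchard}, in the following form.

\begin{lemma}\label{l:spread}
Let $R$ be a product of finite fields, each with more than $|T|$ elements. Let $Q$ be a finite set and $X=R^Q$. For every injective $\kappa:T\to Q$ and every $c:T\to R$, there is a set $L(\kappa,c)\subseteq X^{V(T)}$ that, for each $e\in T$, projects bijectively onto
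\[H_e=\Big\{\xi\in X^e:\sum_{v\in e}\xi_v(\kappa(e))=c(e)\Big\}.\]
\end{lemma}
\begin{proof}
We may assume that $R$ is a field. Let $H\subseteq X^{V(T)}$ be the affine space defined by all $|T|$ equations. It projects onto each $H_e$: the equation of $e'\ne e$ can be solved by adjusting coordinate $\kappa(e')$ at a vertex of $e'\setminus e$. The kernels of these projections have equal dimension. They have a common complement, which can be built one vector at a time because $|T|$ proper subspaces cannot cover a vector space over $R$. Take a translate of this complement inside $H$.
\end{proof}

To apply the lemma, we must give distinct colors to the faces of each copy of $T$ while creating few boundary points. Put $I_p=\{0,\dots,p-1\}$, and call $\Omega$ \emph{tame} if $|\partial\Omega|=O(p^k)$. The intersection of $I_p^{k+1}$ with a convex set is tame. Tameness is preserved by intersections of boundedly many sets, and by affine automorphisms of $\Z^{k+1}$ with bounded linear part.

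\begin{lemma}\label{l:color}
Let $\Phi$ be an affine automorphism of $\Z^{k+1}$ with bounded linear part $\Phi_0$ and with $\Phi(0)=O(p)$. Suppose that $\Phi$ is an affine reflection in a hyperplane, or that $\Phi_0-\mathrm{Id}$ has rank at least $2$. Then $I_p^{k+1}$ has a coloring with $O(1)$ colors and tame classes, in which $y$ and $\Phi y$ get different colors whenever they are distinct points of $I_p^{k+1}$.
\end{lemma}
\begin{proof}
Give the fixed points their own color. For a reflection, color the other points by their side of the mirror.

In the second case, let the \emph{level} of $y$ be $j=\lfloor\log_2\|\Phi y-y\|_\infty\rfloor$, so that $2^j=O(p)$. Since $\Phi^2y-\Phi y=\Phi_0(\Phi y-y)$, the levels of $y$ and $\Phi y$ differ by less than an integer constant $\ell$. Color $y$ by $j\bmod\ell$ and by the vector $\lfloor y/2^j\rfloor\bmod3$. If $y$ and $\Phi y$ had the same color, they would have the same level $j$. In some coordinate they differ by at least $2^j$ and less than $2^{j+1}$, so the rounded coordinates differ by $1$ or $2$, a contradiction.

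The points of level $j$ lie in two slabs of width $O(2^j)$ with independent bounded integer normals. So they meet $O((p/2^j)^{k-1})$ cubes of the grid of side $2^j$. In each cube they have one color and form a difference of two convex sets, with $O(2^{jk})$ boundary points. The total is $\sum_jO(2^jp^{k-1})=O(p^k)$.
\end{proof}

For a transvection this coloring would lose a factor $\log p$. We now set up the covering so that transvections do not occur.

\begin{proof}[Proof of Proposition~\ref{p:tiling}]
Fix an edge $e^*=\{v_1,\dots,v_{k+1}\}$ of $T$ that comes from a star centered at the mark $m$, so that $S_{v_i}=\{i\}$. A \emph{naming} is a map $a:V(T)\to[q]$ under which two vertices can have the same name only if both lie in $e^*$.

\medskip\noindent\emph{Step 1: a uniform covering.}
We claim that for a large constant $q$, there is a multiset $\mathcal N$ of namings such that every sequence in $[q]^{k+1}$ arises from the same number $\lambda>0$ of pairs (naming, ordered edge of $T$).

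The \emph{shape} of a sequence is the partition $\pi$ of $k+1$ given by its multiplicities. Let $|\pi|$ be its number of parts. Take a uniformly random naming with shape $\pi$ on $e^*$ and a uniformly random ordered edge, and let $P_\pi$ be the distribution of the shape of the resulting sequence. It does not depend on $q$, and $P_\pi(\pi)>0$. Every other shape in its support has more parts than $\pi$, because an edge arises from $e^*$ by replacing some vertices with uniquely named ones.

A uniformly random sequence has shape $\pi$ with probability $\Theta(q^{|\pi|-k-1})$. Write this distribution as $\sum\gamma_\pi P_\pi$, solving the triangular system by increasing $|\pi|$. For large $q$, induction shows that each $\gamma_\pi$ is a positive rational of order $q^{|\pi|-k-1}$. By symmetry, sequences of the same shape are equally likely. Clearing denominators proves the claim. By repeating $\mathcal N$ we replace $\lambda$ with $\lambda^{|T|}$, so that $\lambda=|R|$ for a ring $R$ as in Lemma~\ref{l:spread}. For each sequence, label its $\lambda$ pairs by the elements of $R$.

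For $a\in\mathcal N$, $g\in I_p^{k+1}\subset G$ and $e\in T$, consider the points
\[(a(v),\ g(S_v)\bmod p)\in[q]\times I_p\qquad(v\in e).\]
Since $g\mapsto(g(S_v))_{v\in e}$ is invertible modulo $p$, every $(k+1)$-subset of $[q]\times I_p$ arises in this way from exactly $\lambda$ triples $(a,g,e)$. We discard the $O(p^k)$ vectors $g$ that have two equal coordinates. For the others, the $k+1$ points are distinct and form a set $F(a,g,e)$. Sorting this set lexicographically orders $e$, and so selects a label $c(a,g,e)\in R$. The map
\begin{equation}\label{eq:layers}
(a,g,e)\mapsto\big(F(a,g,e),\,c(a,g,e)\big)
\end{equation}
is injective, and it misses only $O(p^k)$ pairs consisting of a $(k+1)$-subset and a label.

\medskip\noindent\emph{Step 2: a coloring.}
Divide the remaining vectors $g$ into $O(1)$ \emph{chambers}, according to the order of their coordinates and the values $\lfloor g(S_v)/p\rfloor$. Chambers are cut out by linear inequalities, so they are tame. Fix $a$ and a chamber. The second coordinates of the sorted set $F(a,g,e)$ form a vector $y_e(g)$, and $y_e$ extends to an affine automorphism of $\Z^{k+1}$ with bounded linear part and with translation part $O(p)$.

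Suppose that two edges $e\ne e'$ have the same multiset of names. Then $e\setminus e^*=e'\setminus e^*$. Every coordinate of $y_{e'}(g)-y_e(g)$ is therefore $0$ or of the form $g_j-g_i$ with $i\ne j$, and the second case occurs. In particular $y_e(g)\ne y_{e'}(g)$ on the chamber.

We check that $\Phi=y_{e'}\circ y_e^{-1}$ satisfies the hypothesis of Lemma~\ref{l:color}. If $y_{e'}-y_e$ has rank $1$, then it has a single nonzero coordinate $g_j-g_i$, and $e'$ is obtained from $e$ by replacing $v_i$ with $v_j$. The splits of $e\cap e'$ leave exactly one pair of marks unseparated. The tree of $e$ shows that this pair contains $i$, and the tree of $e'$ shows that it contains $j$. So exchanging $g_i$ and $g_j$ preserves $g(S_v)$ for all $v\in e\cap e'$. Thus $y_{e'}$ is $y_e$ composed with this exchange, and $\Phi$ is a reflection.

There are $O(1)$ maps $\Phi$ in all. Define the color $\kappa(F)$ of a $(k+1)$-subset $F$ of $[q]\times I_p$ to be its sorted sequence of names, together with the colors that Lemma~\ref{l:color} gives to its vector of second coordinates, for all these $\Phi$. The colors lie in a set $Q$ that does not depend on $p$. For each $(a,g)$, the map $e\mapsto\kappa(F(a,g,e))$ is injective.

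\medskip\noindent\emph{Step 3: separating the layers.}
For each $a$, subdivide every chamber according to the map $\kappa_g:e\mapsto\kappa(F(a,g,e))$. The resulting sets $\Omega$ are tame. On each of them, both $\kappa_g$ and $c_g:e\mapsto c(a,g,e)$ are independent of $g$. Put $X=R^Q$ and $n_0=q|X|$, and identify $[n_0p]$ with $[q]\times I_p\times X$. For each $a$, each $\Omega$ and each $\xi\in L(\kappa_g,c_g)$, take one copy of $\Omega$ with the map
\[\varphi(v,y)=(a(v),\ y\bmod p,\ \xi_v).\]
This gives $O(1)$ pieces.

All but $O(p^k)$ of the $(k+1)$-subsets of $[n_0p]$ project injectively to $[q]\times I_p$, and every $\varphi(e_g)$ does. Take such a subset, with projection $F$, and let $c$ be the sum of the $\kappa(F)$-coordinates of its $X$-components. It can equal $\varphi(e_g)$ only for the triple $(a,g,e)$ that~\eqref{eq:layers} maps to $(F,c)$. If that triple exists, Lemma~\ref{l:spread} provides exactly one suitable $\xi$.
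\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}

\begin{proof}[Proof of Proposition~\ref{p:form}]
Crossing forms restrict to fewer vertices, so we may assume that $n=n_0p$. Apply Proposition~\ref{p:block} to each $\Omega_j$ of Proposition~\ref{p:tiling}, and push the cycles forward by $\varphi_j$. This map is injective on each face $e_g$ with $g\in\Omega_j$, and on the set of these faces. We therefore get a tower on the image by assigning to a set $\bar\rho$ the sum of the $B_\rho$ over the faces $\rho$ that $\varphi_j$ maps bijectively onto $\bar\rho$.

Different pieces use different $k$-faces. So the direct sum of their towers is a tower, on a space of dimension $\binom n{k+1}-O(n^k)$. Its rank is at most $\sum_j|T||\Omega_j|/\binom{2k+1}k\le\binom n{k+1}/\binom{2k+1}k$. Lemma~\ref{l:tower} finishes the proof.
\end{proof}

The last ingredient is the homological Hanani--Tutte theorem of Avvakumov, Bin and Goaoc~\cite[Theorem~3]{ABG}, which we use in the following form. Let $k\ge2$, let $K$ be a $k$-complex and let $\M$ be a compact connected PL $2k$-manifold. Consider a chain map from $K$ to a triangulation of $\M$ that sends each vertex to an odd number of vertices. Assume that it is in general position: images of disjoint faces meet only in transverse crossings of two $k$-faces, away from the images of all other faces. If every two disjoint $k$-faces cross an even number of times, then $K$ is a homological minor of $\M$.

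\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $r=r(\M)$ and $x=\big(\frac{(2k+1)!}{k!}r\big)^{1/(k+1)}$. For $N\ge2k+2$, inequality~\eqref{eq:kuhnel} implies $N-2k-1\le x$. So Theorem~\ref{t:upper} gives $N(\M)\le x+2k+2$.

For the lower bound we may assume that $x$ is large. By Proposition~\ref{p:form}, for some $n\ge x-O(1)$ there is a crossing form $\Gamma$ on $[n]$ of rank at most $r-2$. Modulo its radical, $\Gamma$ is an orthogonal sum of hyperbolic planes. A symmetric form of rank $r$ over $\Z_2$ contains such a sum of dimension at least $r-2$. Hence there are classes $\psi_\sigma\in H_k(\M)$ with $\psi_\sigma\cdot\psi_\tau=\Gamma(\sigma,\tau)$ for all $k$-faces $\sigma,\tau$.

Map $\Delta_{n-1}^{(k)}$ linearly into a ball in the interior of $\M$, using a small generic perturbation of $n$ points on the moment curve. Two disjoint $k$-faces then cross $\Gamma(\sigma,\tau)$ times. Represent the classes $\psi_\sigma$ by PL cycles in the interior of $\M$, outside the ball and in general position. Add the cycle of $\psi_\sigma$ to the image of $\sigma$. The result is a chain map in general position to a fine triangulation of $\M$, under which disjoint $k$-faces cross an even number of times. So $\Delta_{n-1}^{(k)}$ is a homological minor of $\M$, and $N(\M)\ge n$.
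\end{proof}

\end{document}
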